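\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\ }

\title{Good $U_q[sl(n)]$ Modules\\
and the Position of the Bethe Roots\\
of Invariant Integrable $n$-State Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The good highest weight states of the $U_q[sl(n)]$ invariant periodic
chain at $q=\exp(i\pi/r)$ are classified by their Bethe roots. For every
rank, length and nesting level the roots are shown to lie in the strip
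$|\im\theta|<\pi-\pi/r$, which excludes strings of negative parity.
No string hypothesis is used. For $n=2$ the bound is improved to
$\pi-2\pi/r$, for periodic and for open boundary conditions. This gives
the restrictions on the parity and the length of strings conjectured by
J\"uttner and Karowski.
\end{abstract}

An integrable $n$-state model which is both periodic and $U_q[sl(n)]$
invariant was introduced in \cite{kz}. Zapletal and Karowski \cite{zk}
showed that its Bethe vectors are highest weight vectors, and that at
$q=\exp(i\pi/r)$ the weights of the good representations obey
$w_1-w_n\le r-n$. They ended by asking what the good states look like in
terms of Bethe roots. For the open $sl_q(2)$ chain J\"uttner and Karowski
\cite{jk} conjectured that only strings of positive parity \cite{ts} and
of length at most $r-2$ occur. Their evidence was numerical, together with
a count based on the string hypothesis. Here we answer the question for
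all $n$: the roots of every good state are confined to a strip which
depends neither on the length of the chain nor on its real
inhomogeneities. The completeness theorems for rational chains \cite{mtv}
count the solutions but do not give such a bound. The rigorous results on
the position of roots that we know of concern the ordinary XXZ chain, see
e.g.~\cite{koz}.

We write the model in braid form. Let $g_a$ act on the sites $a,a+1$ as
\[
g=\sum_{\alpha\ne\beta}E_{\alpha\beta}\otimes E_{\beta\alpha}
+q\sum_\alpha E_{\alpha\alpha}\otimes E_{\alpha\alpha}
+(q-q^{-1})\sum_{\alpha<\beta}E_{\alpha\alpha}\otimes E_{\beta\beta}.
\]
Then $g_1,\dots,g_{N-1}$ represent the Hecke algebra $H_N$. With
$u=-x^{-2}$ and $z_a=x_a^2$ the transfer matrix of \cite{kz,zk} is, up to
normalization and ordering conventions,
\begin{align}
\tau(u)&=\tr_q\,g_0\cdots g_{N-1}(g_{N-1}^{-1}+uz_Ng_{N-1})\cdots
(g_0^{-1}+uz_1g_0)\nonumber\\
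&=\tr_q\,(1+uz_NM_N)\cdots(1+uz_1M_1),\qquad M_{a+1}=g_a^{-1}M_ag_a .
\label{tau}
\end{align}
Here $M_1=g_0^2$, and $\tr_q$ is the Markov trace over the auxiliary site
$0$. If the auxiliary module has highest weight $\mu$ and $M_1$ is its
double braiding with site $1$, the second line defines the fused transfer
matrix $\tau_\mu(u)$. Weights are partitions with at most $n$ rows,
$s_\mu$ is the Schur polynomial, and
\[
\varphi(u)=\prod_{a=1}^N(1+uz_a),\qquad y^\mu_i=q^{2\mu_i+n+1-2i},\qquad
\dim_q\mu=s_\mu(y^\emptyset).
\]

We put $q_0=e^{i\gamma}$, $\gamma=\pi/r$, $r\ge n+2$, and call $q$ generic
if it is not a root of unity. A weight $w$ is good if $w_1-w_n\le r-n$. A
restricted path builds $w$ box by box through good weights. We denote the
number of these paths by $\Gamma_w$. For $|w|=N$ let $\cS^w$ be the space
of highest weight vectors of weight $w$, understood at $q_0$ as the limit
from generic $q$. We use the following facts.
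\begin{itemize}
\item $\cS^w$ is the Specht module of $H_N$. It is generated by the tensor
product $\omega^w$ of the $q$-antisymmetric tensors belonging to the
columns of $w$. At $q_0$ it has a unique maximal submodule $\cN^w$, and
$\cD^w=\cS^w/\cN^w$ occurs in it only once \cite{dj}.
\item For good $w$, the module $\cD^w$ is the space of good states. It has
a basis of restricted paths in which the Jucys--Murphy elements are
diagonal, and a positive scalar product for which the $g_a$ are unitary.
The Markov trace at $q_0$ is positive \cite{wenzl}.
\end{itemize}
For $|q|=1$ the module $\cS^w$ carries a Hermitian form
$\langle\,,\rangle$, rational in $q$, for which the $g_a$ are unitary. We
scale it by a power of $q+q^{-1}-2\cos\gamma$ so that it has a finite
nonzero limit at $q_0$. For good $w$ the quotient by the kernel of this
limit is self-dual. Hence $\cD^w$ is both its head and its socle, and so
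it equals $\cD^w$. After a choice of sign the limit form is therefore
{\em positive semidefinite with kernel $\cN^w$}.

On level $k$ of the nested Bethe ansatz there are
$N_k=w_{n-k+1}+\dots+w_n$ roots. Let
\[
Q_k(u)=\prod_{j=1}^{N_k}\bigl(u+e^{-\theta_j^{(k)}}\bigr),\qquad
-\pi<\im\theta_j^{(k)}\le\pi,\qquad Q_0=1,\quad Q_n\propto\varphi .
\]
The Bethe ansatz equations of \cite{zk} state that for $k=1,\dots,n-1$
\begin{equation}\label{bae}
q^2\,\frac{Q_{k-1}(qu)\,Q_{k+1}(qu)\,Q_k(q^{-2}u)}
{Q_{k-1}(q^{-1}u)\,Q_{k+1}(q^{-1}u)\,Q_k(q^2u)}=-1
\qquad\mbox{whenever }Q_k(u)=0 .
\end{equation}
We call a set of roots regular if the zeros of each $Q_k$, $k<n$, are
simple and nonzero and no factor in (\ref{bae}) vanishes. To include
singular roots we use the Wronskian form of the equations \cite{wr}. Put
$\Wr(f_1,\dots,f_k)=\det f_i(uq^{k+1-2j})$. A {\em solution of weight
$w$}, $|w|=N$, is a space $V$ spanned by polynomials $f_1,\dots,f_n$ with
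\begin{equation}\label{W}
\Wr(f_1,\dots,f_n)=C\,u^{n(n-1)/2}\varphi(u),\quad C\ne0,\qquad
\deg f_i=d_i:=w_i+n-i .
\end{equation}
Its roots are defined by
$W_k:=\Wr(f_{n-k+1},\dots,f_n)\propto u^{k(k-1)/2}Q_k$. If $\tilde W_k$
denotes $W_k$ with $f_{n-k+1}$ replaced by $f_{n-k}$, Jacobi's identity
gives
\begin{equation}\label{QQ}
W_k(qu)\tilde W_k(u/q)-W_k(u/q)\tilde W_k(qu)=\pm W_{k-1}(u)W_{k+1}(u).
\end{equation}
This implies (\ref{bae}) with the denominators cleared. The Bethe ansatz
eigenvalues are
\begin{equation}\label{Lambda}
\Lambda_\mu(u)=q^{(1-n)|\mu|}\,
\frac{\det f_i(uy^\mu_j)}{C\,u^{n(n-1)/2}} .
\end{equation}

\bigskip
\noindent{\bf Theorem 1}: {\em Let $q=q_0$, and let $z_1,\dots,z_N$ be
positive, not necessarily distinct.
\begin{enumerate}
\item[(a)] All roots of all solutions of (\ref{W}) are finite and satisfy
\[
|\im\theta^{(k)}_j|<\pi-\gamma\qquad(k=1,\dots,n-1).
\]
\item[(b)] For good $w$ there are exactly $\Gamma_w$ solutions. The joint
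spectrum of the $\tau_\mu$ on $\cD^w$ is simple and is given by
(\ref{Lambda}). Every regular set of roots of weight $w$ which satisfies
(\ref{bae}) comes from one of these solutions.
\item[(c)] If $w$ is not good, (\ref{W}) has no solution.
\end{enumerate}}

A string of length $s$ consists of the points $\theta_0+i\gamma(s+1-2a)$,
$a=1,\dots,s$. It has negative parity if $\im\theta_0=\pi$. Such a string
always has a member within $\gamma$ of the line $\im\theta=\pi$, so (a)
excludes it. Part (a) is the main assertion, and (b) enters its proof. For
$n=2$ the relation between the weight restriction and the existence of a
second polynomial was found in \cite{bs}.

\medskip
\noindent\underbar{\it Proof}:
We start from widely separated $z_a$, where all roots are real, and deform
the $z_a$. A root could leave the strip through its boundary or through
$\re\theta=\pm\infty$, or the solution itself could cease to exist. The
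last two possibilities are the difficulty, and they are excluded in
steps 4 and 5.

Monic echelon bases identify the set of all spaces $V$ with degrees $d_i$
with $\C^N$. Define the Pl\"ucker coordinates of $V$ by
\[
\det f_i(X_j)\propto\sum_{\nu\subset w}p_\nu(V)\det X_j^{\nu_i+n-i}.
\]
Let $\Omega_w\subset\C^N$ be the open set $p_\emptyset\ne0$, and normalize
$p_\emptyset=1$ there. Then (\ref{W}) reads
\[
\Phi(V):=\sum_\nu p_\nu(V)\,\dim_q\nu\;u^{|\nu|}=\varphi(u).
\]

\step{1} First let $q$ be generic. For $S=\{a_1<\dots<a_m\}$ put
$z_S=\prod_{a\in S}z_a$ and
$B_S=(g_m\cdots g_{a_m-1})\cdots(g_1\cdots g_{a_1-1})$. Since $g_b$
commutes with $M_a$ for $b\ne a-1,a$, we have
$M_{a_m}\cdots M_{a_1}=B_S^{-1}M_m\cdots M_1B_S$. Let $P_\nu$ project the
first $|\nu|$ sites onto their isotypic component $\nu$. The product
$M_m\cdots M_1$ is the double braiding with the first $m$ sites, and its
Markov trace is given by the Hopf link formula. Hence
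\begin{equation}\label{expand}
\tau_\mu(u)=\sum_Su^{|S|}z_S\,B_S^{-1}Z_\mu^{(|S|)}B_S,\qquad
Z^{(m)}_\mu=\sum_{|\nu|=m}s_\mu(y^\nu)P_\nu .
\end{equation}
Adding a box of content $c$ to $\nu$ changes $\sum_i(y_i^\nu)^l$ by
$(q^{2l}-1)q^{l(2c+n-1)}$. So $Z_\mu^{(m)}$ is a polynomial in the
Jucys--Murphy elements over $\C[q^{\pm1}]$, and (\ref{expand}) also makes
sense at $q_0$.

Let $\cA(z)$ be the span of the coefficients of all $\tau_\mu$. It is
spanned by the operators $I_Z(z)=\sum_{|S|=m}z_SB_S^{-1}ZB_S$, where
$Z(\nu)$ is a symmetric polynomial in $y^\nu$. For $|q|=1$ the conjugate
function $\bar Z$ is of the same kind, because $\prod_iy_i^\nu=q^{2m}$.
Unitarity of the $g_a$ and the Yang--Baxter equation give
\begin{equation}\label{sym}
I_Z(z)^*=I_{\bar Z}(\bar z),\qquad
\check R_aI_Z(z)=I_Z(\dots,z_{a+1},z_a,\dots)\check R_a,
\end{equation}
where $\check R_a=(z_{a+1}g_a-z_ag_a^{-1})/(q-q^{-1})$. In particular the
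characteristic polynomials of the elements of $\cA(z)$ are symmetric in
$z$.

The $\tau_\mu(u)$ commute, and $t_\mu=\tau_\mu/\varphi$ satisfies
\begin{equation}\label{JT}
t_\mu(u)=\det_{1\le i,j\le n}t_{(\mu_i-i+j)}(uq^{2-2j}),\qquad
t_{(s)}=0\ \mbox{ for }s<0 .
\end{equation}
For ordinary transfer matrices with any diagonal twist this is the
Cherednik--Bazhanov--Reshetikhin formula \cite{br}; for generic $q$ it
follows from the tableau formula for the $q$-characters of evaluation
modules \cite{fm}. It carries over to (\ref{tau}) as follows
(cf.~\cite{ps}). The constant half of the monodromy matrix is a diagonal
factor plus terms whose image lies in that of the Chevalley generators of
one sign. Take the weight space of weight $w$ if these generators are the
lowering ones, and of the reversed weight otherwise. Its quotient by their
image is isomorphic to $\cS^w$. On this quotient only the diagonal factor
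survives, and it acts as a twist.

Now define
\[
\Delta^\nu=\frac1{\dim_q\nu}\sum_{|S|=|\nu|}z_SB_S^{-1}P_\nu B_S,\qquad
F(X)=\sum_\nu\Delta^\nu\det X_j^{\nu_i+n-i}.
\]
The $\Delta^\nu$ are $q$-analogues of the operators of Karp and Purbhoo
\cite{kp}, and reading (\ref{JT}) as Pl\"ucker relations follows
\cite{akltz}. By (\ref{expand}) and Weyl's formula
\begin{equation}\label{tauF}
\tau_\mu(u)=\frac{q^{(1-n)|\mu|}F(uy^\mu)}
{u^{n(n-1)/2}\prod_{i<j}(y_i^\emptyset-y_j^\emptyset)} .
\end{equation}
For fixed $u\neq0$ the points $uy^\mu$ are Zariski dense. So the
$\Delta^\nu$ lie in $\cA(z)$, and (\ref{JT}) becomes the identity
\[
F(X_1,\dots,X_n)={\rm const}(u)\,
\det_{i,j}F(X_i,uq^{n-1-2j},\dots,uq^{3-n-2j}).
\]
Every joint eigenvalue of $F$ is therefore a determinant $\det f_i(X_j)$.
On $\cS^w$ we have $\Delta^\emptyset=1$, $\Delta^w\ne0$, and
$\Delta^\nu=0$ unless $\nu\subset w$. Since $\tau_\emptyset=\varphi$, the
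$f_i$ span a solution $V$ of weight $w$, and $\Delta^\nu$ has the
eigenvalue $p_\nu(V)$.

Conversely, every $V\in\Omega_w$ arises in this way, with $z$ determined
by $\Phi(V)=\varphi$. The condition is that for every linear combination
of the $\Delta^\nu$ the same combination of the $p_\nu(V)$ is a zero of
the characteristic polynomial. This defines a closed subvariety of the
irreducible variety $\Omega_w$. It has dimension $N$, because every
$\varphi$ occurs. So it is all of $\Omega_w$.

\step{2} From now on $q=q_0$ unless stated otherwise. We regard $\C[u]$ as
a free module of rank $r$ over $\C[u^r]$, and associate with a solution
\[
\xi(V)=C^{-1}f_1\wedge\dots\wedge f_n\in
{\textstyle\bigwedge}^n_{\C[u^r]}\C[u].
\]
The arguments $uy_j^\mu$ in (\ref{Lambda}) have equal $r$-th powers, and
every set of $n$ distinct such points occurs. So the $\Lambda_\mu$ and
$\xi$ determine each other linearly.

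Let $|\arg z_a|<\gamma$, and let $\xi$ be any element which is
decomposable over $\C(u^r)$ and has Wronskian $u^{n(n-1)/2}\varphi$. Every
Wronskian is divisible by $u^{n(n-1)/2}$, and no nonconstant polynomial in
$u^r$ divides $\varphi$. Hence no such polynomial divides $\xi$. Thus
$\xi$ is a constant multiple of $h_1\wedge\dots\wedge h_n$ for any basis
$h_i$ of the direct summand
\[
\cM(\xi)=\{f\in\C[u]:\ f\wedge\xi=0\}.
\]
By cancelling leading terms we choose this basis with degrees
$c_1>\dots>c_n$ that are incongruent modulo $r$. Then
$\sum c_i=N+n(n-1)/2$, and the degrees occurring in $\cM(\xi)$ are the
$c_i+lr$ with $l\ge0$. Put
\[
e(c)=\sum_{i<j}\lfloor(c_i-c_j)/r\rfloor .
\]
The sequences with $e=0$ are those of good weights, and each of them is
determined by its sum and its set of residues. A solution $V$ of good
weight consists of the elements of $\cM(\xi(V))$ of degree at most $d_1$,
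because $d_1<d_n+r$. So {\em different solutions of a good weight have
different eigenvalues} (\ref{Lambda}).

\step{3} In steps 3--7 the weight $w$ is good. Choose
$z_1\gg\dots\gg z_N>0$, each sufficiently small compared with its
predecessors. Following the method of \cite{eg}, we construct for each
restricted path $t$ a real solution $V_t$ at which $d\Phi$ is invertible,
and for which all zeros of the $Q_k$ are simple and negative.

For $N=0$ take $f_i=u^{n-i}$. Suppose the last step of $t$ adds a box to
row $i$. In the solution for $N-1$ sites replace $f_i$ by
$f_i+\epsilon u^{d_i}$, and let the old coordinates vary. At $\epsilon=0$
the coefficient of $u^N$ in $\Phi$ vanishes for all values of the old
coordinates, and its $\epsilon$-derivative is a nonzero multiple of
$\dim_qw$. The inverse function theorem gives $V_t$ for small $z_N$. For
monic polynomials the leading coefficient of $W_k$ is, up to a constant
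depending only on $k$, the $sl(k)$ $q$-dimension of the last $k$ rows. It
is positive before and after the box is added. For $k=n$ this gives
$\epsilon>0$. It then shows that each $Q_k$ involving $f_i$ acquires one
large negative zero. The other zeros move only slightly. This completes
the induction.

Keep $V_t$ fixed and let generic $q$ with $|q|=1$ tend to $q_0$. The
corresponding $z_a$ stay positive. The normalized eigenvectors of step 1
have a limit point $v_t\in\cS^w$, with the eigenvalues (\ref{Lambda}).

We claim that $v_t\notin\cN^w$. By (\ref{expand}) the coefficient of $u^m$
in $\tau$, divided by $z_1\cdots z_m$, is close to $Z^{(m)}_{(1)}$. By the
construction of $V_t$ its eigenvalue on $v_t$ is close to $\sum_iy_i^\nu$,
where $\nu$ is the $m$-th weight of $t$. The joint eigenvalues of the
$Z_{(1)}^{(m)}$ on $\cS^w$, with multiplicity, are labelled by all paths,
restricted or not. At a good weight the $y_i^\nu$ are distinct, so no
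other path has the same eigenvalues as $t$. The eigenvalue of $v_t$ is
therefore algebraically simple in $\cS^w$. It occurs in $\cD^w$ because
$t$ is restricted, and the claim follows.

All this holds for $z$ in a nonempty open set $\cO\subset\R_+^N$. The
irreducibility argument of step 1 now shows that (\ref{Lambda}) is a joint
eigenvalue on $\cD^w$ for {\em every} $V\in\Omega_w$. By step 2 the $V_t$
are the only solutions for $z\in\cO$. So for generic complex $z$ there are
exactly $\Gamma_w$ solutions.

\step{4} Next we control $Q_k(0)$. Put $\lambda=(w_1,\dots,w_{n-k})$,
$\sigma=(w_{n-k+1},\dots,w_n)$ and $m=|\lambda|$. The first $n-k$ indices
of the Pl\"ucker coordinate $p_\lambda$ are the degrees of
$f_1,\dots,f_{n-k}$. Therefore
\begin{equation}\label{Q0}
Q_k(0)=\frac{p_\lambda}{p_w\dim_q\sigma},\qquad
p_w=\frac{z_1\cdots z_N}{\dim_qw},
\end{equation}
where $\dim_q\sigma>0$ refers to $sl(k)$. For $q=1$ positivity follows
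because $\Delta^\lambda$ is a positive combination of projectors
\cite{kp}. At $q_0$ this argument fails, since $\lambda$ is in general not
a good $sl(n)$ weight and $P_\lambda$ may have a pole. We use instead that
$\lambda$ and $\sigma$ are good for $sl(n-k)$ and $sl(k)$, and we work in
$\cS^w$ rather than in $\cD^w$.

Let $\Pi$ take the component of a vector in which exactly the first $m$
sites have colours $\alpha\le n-k$. It maps $\cS^w$ to
$\cS^\lambda\otimes\cS^\sigma$, commutes with $H_m\otimes H_{N-m}$, and is
regular at $q_0$. It is onto, also at $q_0$. To see this, let $S$ consist
of the sites of $\omega^w$ which belong to the first $n-k$ rows, and let
$B_S^-$ be $B_S$ with every $g_a$ replaced by $g_a^{-1}$. For
$\alpha<\beta$ we have
$\langle\alpha,\beta|g^{-1}=\langle\beta,\alpha|$. Hence
$\Pi B_S^-\omega^w=\omega^\lambda\otimes\omega^\sigma$, which is a
generator.

Let $b$ be the pullback by $\Pi$ of the product of the Hermitian forms of
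$\cS^\lambda$ and $\cS^\sigma$, and put
\[
J_z(v,v')=\sum_{|S|=m}z_S\,b(B_Sv,B_Sv').
\]
For generic $q$ the map $\Pi$ factors through the irreducible module
$P_\lambda\cS^w\cong\cS^\lambda\otimes\cS^\sigma$. Schur's lemma gives a
nonzero rational function $\kappa(q)$, independent of $z$, with
\begin{equation}\label{kappa}
\langle v,\Delta^\lambda v'\rangle=\kappa(q)\,J_z(v,v').
\end{equation}
Since $\Delta^\lambda$ commutes with $\cA(z)$, for real $z$ the operators
$I_Z$ and $I_{\bar Z}$ are adjoint also with respect to $J_z$. This
persists at $q_0$.

At $q_0$ the form $b$ is nonzero and positive semidefinite. So for
$z\in\R_+^N$ the form $J_z$ is positive semidefinite, and its kernel
$K=\bigcap_SB_S^{-1}\ker b$ does not depend on $z$. Because
$H_N=\bigoplus_S(H_m\otimes H_{N-m})B_S$, this kernel is the largest
$H_N$-submodule contained in $\ker b$. It is proper, and hence
$K\subset\cN^w$.

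On $\cS^w/K$ the form $J_z$ is positive definite. Write its matrix in
blocks, with the index $1$ for lifts of an orthonormal basis of $\cD^w$
and the index $2$ for $\cN^w/K$. Define an operator on $\cD^w$ by
\[
A_k(z)=J_{11}-J_{12}J_{22}^{-1}J_{21}.
\]
It is rational in $z$, positive definite on $\R_+^N$, and holomorphic in a
complex neighbourhood $\cU$ of $\R_+^N$. We choose one $\cU$ for all $k$,
with $|\arg z_a|<\gamma$ on it.

For $z\in\cO$ the eigenvalues of the $v_t$ are algebraically simple. So
these vectors are orthogonal to each other and to $\cN^w$ for both forms.
The eigenvalues of $A_k(z)$ are thus
$J_z(v_t,v_t)/\langle v_t,v_t\rangle$. Apply (\ref{kappa}) to the
eigenvectors which converge to $v_t$. The left side tends to
$p_\lambda(V_t)\langle v_t,v_t\rangle$, which is positive by (\ref{Q0})
and step 3. Also $J_z(v_t,v_t)>0$. Hence $\kappa=\kappa(q_0)$ is finite
and positive, and
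\begin{equation}\label{char}
\prod_{V:\ \Phi(V)=\varphi}\bigl(x-p_\lambda(V)\bigr)
=\det\bigl(x-\kappa A_k(z)\bigr).
\end{equation}
Both sides are rational in $z$. So (\ref{char}) extends from $\cO$ to
generic complex $z$.

\step{5} We now show that the solutions are locally bounded over $\cU$.
Consider monic polynomials $h_i$ with degrees $c_i$ as in step 2. Without
changing their wedge product we can remove from $h_i$ all monomials
$u^{c_j+lr}$ with $j>i$ and $l\ge0$. This leaves $N-e(c)$ free
coefficients. The constant term of $h_n$ is one of them, unless $h_n=1$.
Let $E$ be the set of $z$ for which $\varphi$ comes from such polynomials
with $e(c)\ge2$, or with $e(c)=1$ and $h_n(0)=0$. Its Zariski closure
$\bar E$ has codimension at least two.

Let generic $z$ tend to a point of $\cU\setminus\bar E$, and let $V$ be
corresponding solutions. The $\xi(V)$ are bounded, since they are given by
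eigenvalues of $\cA(z)$. Pass to a subsequence with limit $\xi$. Step 2
applies to $\xi$. The term of highest degree of $\xi(V)$ is a multiple of
$u^{d_1}\wedge\dots\wedge u^{d_n}$, and it survives in the limit by
(\ref{Q0}). So the degrees $c_i$ of $\xi$ have the same residues and the
same sum as the $d_i$. There are two cases.
\begin{itemize}
\item If $e(c)=0$, then $c=d$. Any limit of the $V$ in the Grassmannian
consists of elements of $\cM(\xi)$ of degree at most $d_1$. It is
therefore the span of the $h_i$, and the coordinates of $V$ converge.
\item If $e(c)=1$, then $r<c_1-c_n<2r$ and all other differences are less
than $r$. The sequence $(c_n+r,c_2,\dots,c_{n-1},c_1-r)$ is decreasing and
has $e=0$, so it equals $d$. The only elements of $\cM(\xi)$ of degree at
most $d_n$ are then the multiples of $h_n$, and $\deg h_n<d_n$. Thus
$Q_1=f_n$ tends projectively to $h_n$. As $Q_1$ is monic and
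$h_n(0)\neq0$, we get $Q_1(0)\to\infty$. This contradicts (\ref{Q0}) and
(\ref{char}).
\end{itemize}
The elementary symmetric functions of any coordinate of the $\Gamma_w$
solutions are rational in $z$. We have shown that they have no poles in
$\cU\setminus\bar E$. A polar set has codimension one, so they have no
poles in $\cU$ at all.

By steps 2 and 3 each $z\in\cU$ has only finitely many solutions. So
$\Phi$ is open at each of them, and each is a limit of solutions for
generic $z$. Hence all solutions are locally bounded over $\cU$, and their
number, with multiplicity, is always $\Gamma_w$. Moreover (\ref{Q0}) and
(\ref{char}) give
\begin{equation}\label{pos}
Q_k(0)>0\qquad\mbox{for every solution with }z\in\R_+^N .
\end{equation}

\step{6} Next we prove reality and simplicity. That Hermiticity forces
reality is the idea of \cite{shapiro}, and that reality excludes
ramification is known in general \cite{ks}.

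Fix $z^0\in\R_+^N$, with polynomial $\varphi^0$, and let $\varphi$ be a
real polynomial of degree $N$ close to $\varphi^0$. Order its $z_a$ so
that the nonreal ones form adjacent conjugate pairs. The product
$\check R$ of the $\check R_a$ of these pairs is selfadjoint and close to
a positive scalar. By (\ref{sym}), $I_Z(z)$ and $I_{\bar Z}(z)$ are
adjoint for the positive form $\langle\,\cdot\,,\check R\,\cdot\,\rangle$
on $\cD^w$. The eigenvalue of $I_Z$ belonging to $V$ is
$\sum_{|\nu|=m}Z(\nu)\dim_q\nu\;p_\nu(V)$. It follows that $V$ and
$\bar V$ have the same eigenvalues, so $V=\bar V$ by step 2.

Let $V^0$ be a solution for $\varphi^0$, and let $\psi$ be a real
polynomial of degree at most $N$ with $\psi(0)=0$. The equation
$\Phi(V)=\varphi^0+\epsilon\psi$ has a branch of solutions through $V^0$,
given by a Puiseux series in $\epsilon$. All its determinations are real
for both signs of $\epsilon$, so it contains only integer powers.
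Differentiating shows that $\psi$ lies in the image of $d\Phi$. Hence
$d\Phi$ is invertible at $V^0$, and there are $\Gamma_w$ distinct
solutions. They have distinct eigenvalues, and $\dim\cD^w=\Gamma_w$. This
proves the first two assertions of (b).

\step{7} Now we prove (a) for good $w$. The solutions form an unramified
covering of $\R_+^N$, and each sheet contains one of the $V_t$. On a given
sheet consider the set of $z$ for which no $Q_k$ vanishes in the closed
sector $|\arg u|\le\gamma$. This set contains $\cO$. It is open, because
the $Q_k$ are monic of fixed degree and continuous in $z$.

It is also closed. At a limit point $Q_k(0)\ne0$ by (\ref{pos}), and no
$Q_k$ vanishes in the open sector. In particular the right side of
(\ref{QQ}) is nonzero for $u>0$. Suppose $Q_k(q^{\pm1}u)=0$ for some
$u>0$. Since $Q_k$ is real, it then vanishes at both $qu$ and $u/q$. So
the left side of (\ref{QQ}) is zero, a contradiction. The set is
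therefore all of $\R_+^N$. With $u=-e^{-\theta}$ this is (a).

\step{8} Finally we prove (c), which also completes (a), and the last
assertion of (b).

Suppose there is a solution $h_1,\dots,h_n$ whose weight is not good. Its
degrees $c_i$ are incongruent modulo $r$, since $\deg\varphi=N$. Thus
$c_1-c_n>r$. With $[\ ]_+$ denoting the polynomial part, put
\[
h_n'=h_n+\epsilon[u^{-r}h_1]_+,\qquad h_1'=h_1-\epsilon^{-1}u^rh_n'.
\]
The new wedge product tends to the old one as $\epsilon\to0$. The degrees
$c_1,c_n$ have become $c_n+r,c_1-r$, which lowers $\sum c_i^2$. By
induction, $\xi$ is a limit of $\xi(V)$ with $V$ of one good weight. By
step 5 it then equals $\xi(V)$ for such a $V$. This is impossible, because
$\cM(\xi)$ determines the degrees.

Now let $w$ be good, let regular roots satisfying (\ref{bae}) be given,
and put $W_k=u^{k(k-1)/2}Q_k$. We construct $V$ by variation of constants,
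starting with $f_n=Q_1$. Suppose $f=(f_{n-k+1},\dots,f_n)$ has been found.
Define covectors $\eta$ and $Y$ by
\[
\eta(u)\cdot x=\det\bigl(x,f(uq^{k-2}),\dots,f(uq^{2-k})\bigr),\qquad
Y(u)=\frac{\eta(u)\,W_{k+1}(u)}{W_k(qu)\,W_k(u/q)} .
\]
At a zero $u_j$ of $Q_k$ the vectors $f(u_jq^l)$, $l=k-1,k-3,\dots,1-k$,
span a hyperplane. Both $\eta(qu_j)$ and $\eta(u_j/q)$ annihilate it, so
they are proportional, with ratio $W_{k-1}(qu_j):W_{k-1}(u_j/q)$. Equation
(\ref{bae}) then says precisely that the poles of $Y$ at $q^{\pm1}u_j$ are
those of $\zeta_j/(qu-u_j)-\zeta_j/(u/q-u_j)$, for some
$\zeta_j\propto\eta(qu_j)$. The rest of $Y$ is a polynomial which vanishes
at $0$. Its component belonging to $f_i$ has degree at most
$d_{n-k}-d_i<r$. Since $q^l\ne q^{-l}$ for $0<l<r$, we obtain
\[
Y(u)=\zeta(qu)-\zeta(u/q),\qquad
\zeta(u)=\sum_j\frac{\zeta_j}{u-u_j}+\mbox{polynomial}.
\]
The formula $f_{n-k}(uq^l)=\zeta(u)\cdot f(uq^l)$ defines the same
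function for all $l=k-1,k-3,\dots,1-k$, because $Y(u)$ annihilates
$f(uq^{k-2}),\dots,f(uq^{2-k})$. Its residues vanish, so it is a
polynomial of degree at most $d_{n-k}$. Subtracting $\zeta(qu)\cdot f$
from the first row of the determinant gives
\[
\Wr(f_{n-k},f)=\pm W_k(qu)\,Y(u)\cdot f(uq^{-k})=\pm W_{k+1}(u).
\]
So the degree is exactly $d_{n-k}$, and the induction continues. This
completes the proof.

\bigskip
For $n=2$ the strip can be narrowed by a direct argument. It also applies
to the open chain, for which the conjecture of \cite{jk} was stated. The
transfer matrix of that chain is
\[
u^{-N}\tr_q\,(g_0^{-1}+ug_0)\cdots(g_{N-1}^{-1}+ug_{N-1})^2\cdots
(g_0^{-1}+ug_0).
\]
For both chains a Bethe ansatz eigenvalue $\Lambda$ obeys Baxter's
equation
\begin{equation}\label{TQ}
s(qu)\Lambda(u)\,Q(qu)=\rho(q^2u)\,Q(u/q)+\rho(u)\,Q(q^3u).
\end{equation}
In the periodic case this follows from (\ref{Lambda}), with $s(u)=u$,
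$\rho=s\varphi$ and $Q=Q_1$. In the open case \cite{open}
\[
s(u)=u-u^{-1},\qquad\rho(u)=s(u)(u+2+u^{-1})^N,\qquad
Q(u)=\prod_{j=1}^{N_1}(u+u^{-1}+2\cosh\theta_j),
\]
with $N_1\le N/2$. Here we exclude, as usual, a complete string of zeros
$u,q^2u,\dots,q^{2r-2}u$, which would drop out of (\ref{TQ}).

\bigskip
\noindent{\bf Theorem 2}: {\em Let $n=2$ and $q=q_0$. Consider the
periodic chain with positive $z_a$, or the homogeneous open chain. If
$\Lambda$ is an eigenvalue on the space of good states, then all its Bethe
roots satisfy}
\[
|\im\theta_j|<\pi-2\gamma .
\]
In the variable $\lambda=\theta/2\gamma$ of \cite{jk} this reads
$|\im\lambda_j|<r/2-1$. It strengthens the necessity of condition (ii) of
their Conjecture 1, which is $|\im\lambda_j|<r/2$. It also leaves no room
for an exact string of length greater than $r-2$, which is their
condition (iv).

\medskip
\noindent\underbar{\it Proof}:
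First we show that $Q$ is real. In the periodic case this is step 6. The
open transfer matrix is selfadjoint for $|u|=1$, and (\ref{TQ}) shows that
$\Lambda(u/q)$ is invariant under $u\to1/u$. So $\Lambda(u/q)$ has real
coefficients, and the conjugate Laurent polynomial $\bar Q$ also solves
(\ref{TQ}). Then $\Wr(Q,\bar Q)/\rho$ is invariant under $u\to q^2u$. It
can have poles only at $\pm1$, so it has none. It vanishes at $0$ and
$\infty$, so it is zero. Thus $\bar Q/Q$ is invariant too, and it equals
$1$ because there is no complete string.

For $u>0$ the two eigenvalues of $g^{-1}+ug$ have the modulus $|1+q^2u|$.
So both monodromy matrices are multiples of unitary elements of $H_{N+1}$.
The map $\tr_q/(q+q^{-1})$ is the conditional expectation belonging to the
positive Markov trace, and it has norm one. Moreover
$(q+q^{-1})|s(qu)|=|s(q^2u)+s(u)|\le2|s(q^2u)|$. Together these give
\[
|s(qu)\Lambda(u)|\le2|\rho(q^2u)|\qquad(u>0).
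\]
Introduce the real rational functions
\[
G(u)=\frac{Q(qu)\,Q(u/q)}{\rho(u)},\qquad
H(u)=\frac{G(u/q)-G(qu)}{2i}.
\]
Both vanish at $\infty$ and have at most a simple pole at $0$. By
(\ref{TQ})
\[
G(u)+G(q^2u)=\frac{Q(qu)^2\,s(qu)\Lambda(u)}{\rho(u)\,\rho(q^2u)}.
\]
Let $u_0=0$ for the periodic chain and $u_0=1$ for the open one. For
$u>u_0$ we have $G(u)=|Q(qu)|^2/\rho(u)\ge0$. Hence
$|G(u)+G(q^2u)|\le2G(u)$, and therefore
\[
\im H(qu)=\tfrac12\bigl(\re G(q^2u)-G(u)\bigr)\le0\qquad(u>u_0).
\]

Consider the region $0<\arg u<\gamma$, $|u|>u_0$. On its lower edge $H$ is
real. In the open case $H(1/u)=H(u)$, so $H$ is also real on the arc. At
the corner $u=q$ it then has the singular part $c/(2i\log(u/q))$ with
$c\ge0$, whose imaginary part is nonpositive in the region. In both cases
the Phragm\'en--Lindel\"of principle gives $\im H\le0$ throughout the
region. So $H$ is nonincreasing for $u>u_0$, with limit $0$. It does not
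vanish identically. Otherwise $G$ would be a function of $u^r$, so it
could have no poles and would be zero. Thus $H(u)>0$ for all $u>0$, where
in the open case we use $H(1/u)=H(u)$ again.

This says that $\im G<0$ on the ray $\arg u=\gamma$. On the positive axis
$G$ is real, apart from the singular part $c/\log u$ at $u=1$ in the open
case. The same principle gives $\im G<0$ for $0<\arg u\le\gamma$. So $G$
has no zeros there, and $G'<0$ at every regular point of the positive
axis. A positive zero of $G=|Q(qu)|^2/\rho(u)$ would have $G'\ge0$, so
there is none. Hence $Q(qu)Q(u/q)\ne0$ for $|\arg u|\le\gamma$. Thus $Q$
has no zero with $|\arg u|\le2\gamma$, which proves the theorem.

\bigskip
The strip condition does not replace the condition on the weight. For
example, the reference state has no roots at all but is not good for
$N>r-n$. Theorem 1 describes the good states through their eigenvalues and
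roots. It does not assert that the nested product of creation operators is
nonzero. For the open chain we have proved only the necessity of the
conditions of \cite{jk}, and not their bounds on the quantum numbers.
Whether the narrower strip of Theorem 2 holds for $n\ge3$ remains open.

\end{document}
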